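\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Neel}{N\'{e}el}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cf}[1]{\langle #1\rangle}
\newcommand{\vS}{{\bf S}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vs}{{\bf s}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vk}{{\bm k}}
\newcommand{\vq}{{\bm q}}
\newcommand{\vO}{{\bm\Omega}}
\newcommand{\vtau}{{\bm\tau}}
\newcommand{\vxi}{{\bm\xi}}
\newcommand{\veta}{{\bm\eta}}

\begin{document}

\title{Frustrated Honeycomb Heisenberg Antiferromagnet:\\
The \Neel\ Boundary at Large Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously how far quantum fluctuations displace the
\Neel--spiral boundary of the $J_1$-$J_2$ antiferromagnet on the honeycomb
lattice at large spin $S$. For $J_2/J_1=1/6+t/S$ the ground-state energy is
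obtained through order $S^0$. It is singular at $t=1/12$, and not at the
classical value $t=0$. Up to $t=1/12$ the spins are \Neel\ aligned over
distances much longer than the pitch of the classical spiral. Beyond it they
form a planar spiral, whose wave number we calculate. In this sense the
boundary lies at $J_2/J_1=1/6+1/(12S)+o(1/S)$.
\end{abstract}

\maketitle

\section*{Introduction}

Zero-point motion usually weakens magnetic order, but in a frustrated magnet
it can also favor a state that is classically unstable. The honeycomb
antiferromagnet with first- and second-neighbor couplings is a standard
example. Classically, its \Neel\ state gives way at
$\alpha\equiv J_2/J_1=1/6$ to spirals whose wave vectors fill a closed
contour \cite{Rastelli,Fouet,Mulder}. In linear spin-wave theory the \Neel\
order disappears before this point is reached. Mattsson, Fr\"ojdh, and
Einarsson \cite{MFE} found instead, from a numerical solution of
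Schwinger-boson mean-field theory (SBMFT), that it survives beyond it.

Later work supports this conclusion. For $S=\frac12$, density-matrix
renormalization finds \Neel\ order up to $\alpha\approx0.22$
\cite{Ganesh,Gong}, and variational wave functions also favor it beyond $1/6$
\cite{DiCiolo}. For $S=1$ the coupled-cluster method gives
$\alpha\approx0.25$ \cite{LiBishop}. The Schwinger-boson treatment has been
extended \cite{Merino}, and the analogous Lifshitz point of the square
lattice has been studied by field theory and $1/S$ expansions
\cite{Ioffe,Ferrer,Kharkov}. All of these results rest on an approximation, a
formal expansion, or an extrapolation.

Much less has been proved. Reflection positivity gives \Neel\ order on the
honeycomb lattice for $J_2=0$ and $S\ge\frac32$ \cite{AKLT}, but the $J_2$
term spoils this positivity. The recent proofs of order in the spin-$\frac12$
square-lattice model \cite{Chadha} and in the Hubbard model \cite{Mishra}
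concern unfrustrated interactions. Lieb's coherent-state bounds \cite{Lieb}
do allow frustration. However, they leave an uncertainty of order $S$ in the
energy per site, while the competing states near the boundary differ only at
order $S^0$. We know of no proof that the boundary moves at all.

In this paper we prove that it moves, and that it moves to
\begin{equation}
\alpha_c=\frac16+\frac1{12S}+o(1/S) . \label{ac}
\end{equation}
Within a distance of order $1/S$ from $\alpha=1/6$, the classical spiral has
a pitch of order $S^{1/2}$. By $\alpha_c$ we mean the coupling at which the
exact ground state changes from \Neel\ to spiral order on this length scale.
Below $\alpha_c$ we establish \Neel\ alignment up to distances of almost
$S^{2/3}$. We do not prove that it persists to infinite distance in zero
field.

The upper bound on the energy comes from twisted spin-wave states. The main
work is a matching lower bound that assumes nothing about the ground state.
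For this we use the Fisher information of the coherent-state distribution.
The same inequalities then determine the correlations and the static
structure factor.

\section*{The model}

We set $J_1$ and the nearest-neighbor distance equal to 1, and consider
\begin{equation}
{\cal H}=\sum_{\langle xy\rangle}\vS_x\cdot\vS_y
+\alpha\sum_{\langle\langle xy\rangle\rangle}\vS_x\cdot\vS_y ,
\qquad \alpha=\frac16+\frac tS ,\qquad |t|\le t_0 .
\end{equation}
The lattice is periodic, with $L\times L$ unit cells, $N=2L^2$ sites, and
$L\ge S$. The number $t_0$ is arbitrary but fixed, and $S$ is sufficiently
large depending on $t_0$. Constants $C$, and those implied by $O(\cdot)$,
depend only on $t_0$. All estimates therefore survive the limit $L\to\infty$
at fixed $S$.

A ground state will mean any density matrix on the lowest eigenspace that is
invariant under the symmetries of the lattice. The zero-temperature Gibbs
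state is one, and any other lowest-energy state yields one by averaging.

Let $\epsilon_x=\pm1$ be the sublattice sign, $d_{xy}$ the graph distance,
and $(\Delta f)_x=\sum_{y\sim x}(f_y-f_x)$ the lattice Laplacian. The
eigenvalues of $-\Delta$ are
\begin{equation}
\lambda=3(1\pm|\gamma_\vk|),\qquad
\gamma_\vk=\frac13\sum_{{\bm a}}e^{i\vk\cdot{\bm a}},
\end{equation}
where ${\bm a}$ runs over the three nearest-neighbor vectors. The lower
branch vanishes only at $\vk=0$, where $\lambda\simeq\frac34k^2$. We define
\begin{equation}
G_{xy}=\frac{\epsilon_x\epsilon_y\cf{\vS_x\cdot\vS_y}}{(S+1)^2}\quad(x\ne y),
\qquad G_{xx}=1 .
\end{equation}
This matrix is positive semidefinite by Eq.~(\ref{GE}) below. Hence
\begin{equation}
\int\phi(\lambda)\,d\mu(\lambda)=\frac1N\tr[\phi(-\Delta)G]
\end{equation}
defines a probability measure $\mu$, which is the static structure factor
resolved in $\lambda$. With $u_+=\max(u,0)$, we also put
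\begin{equation}
b_*=18\left(t-\tfrac1{12}\right)_+ ,\qquad \delta=S^{-1/3}\ln S .
\end{equation}
We shall prove the following three statements.

(A) {\em The ground-state energy is}
\begin{equation}
\frac{E_0}N=\left(3\alpha-\tfrac32\right)S^2-\frac S2+e ,\qquad
e=\frac18-3t-27\left(t-\tfrac1{12}\right)_+^2+O(\delta). \label{A}
\end{equation}

(B) {\em For $t\le1/12$ every ground state obeys}
\begin{equation}
1-G_{xy}\le CS^{-2/3}
+\frac{C\delta}{\frac1{12}-t+\delta^{1/2}}\,\frac{d_{xy}^2}{S} . \label{B}
\end{equation}

(C) {\em For all $|t|\le t_0$ every ground state obeys}
\begin{equation}
X\equiv\int\left(\frac{S\lambda-b_*}{1+S\lambda}\right)^2d\mu(\lambda)
\le C\delta . \label{C}
\end{equation}
{\em For fixed $t>1/12$ and $S\to\infty$, every limit of the staggered spin
field on the scale $S^{1/2}$ is a mixture of planar spirals with wave number
$q$, where $Sq^2=24(t-\frac1{12})$.}

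The spin field in (C) is the classical field $\vn$ introduced below. The
first equation in (\ref{A}) serves as the definition of $e$.

\section*{Twisted spin-wave states}

We begin with the upper bound. Place a boson $a_x$ on each site and take the
normalized Gaussian state proportional to
\begin{equation}
\exp\Big(-\frac\kappa3\sum_{\langle xy\rangle}a_x^\dagger a_y^\dagger\Big)
|0\rangle ,\qquad \kappa=1-S^{-2}.
\end{equation}
Its Bogoliubov angle is given by $\tanh\vartheta_\vk=\kappa|\gamma_\vk|$. For
$\kappa=1$ this would be the spin-wave vacuum at $\alpha=1/6$.

Write $\nu=\cf{a_x^\dagger a_x}$, $\nu_1=-\cf{a_xa_y}$ for first neighbors,
and $\nu_2=\cf{a_x^\dagger a_y}$ for second neighbors. The second-neighbor
form factor is $\frac12(3|\gamma_\vk|^2-1)$, and the zone average of
$|\gamma_\vk|^2$ is $\frac13$. Therefore
\begin{subequations}\label{nu}
\begin{align}
\nu&=\frac1{L^2}\sum_\vk
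\frac{\kappa^2|\gamma_\vk|^2}{1-\kappa^2|\gamma_\vk|^2}=O(\ln S),\\
\nu_1&=\nu/\kappa=\nu+O(S^{-2}\ln S),\\
\nu-\nu_2&=\frac3{2L^2}\sum_\vk
\frac{\kappa^2|\gamma_\vk|^2(1-|\gamma_\vk|^2)}{1-\kappa^2|\gamma_\vk|^2}
=\frac12+O(S^{-2}\ln S).
\end{align}
\end{subequations}
The term $\vk=0$ contributes only $O(1)$ to $\nu$, since $L\ge S$.

To obtain a spin state, we apply at each site the trace-preserving operation
that keeps the subspace $\hat n=a^\dagger a\le2S$ and replaces its complement
by the vacuum. We then use the Holstein-Primakoff identification, with the
quantization axis reversed on one sublattice. In products over distinct sites
this amounts to
\begin{equation}
S^+\to(2S-\hat n)_+^{1/2}\,a ,\qquad S^3\to S-\hat n\,1_{\hat n\le2S}.
\end{equation}
For all $n\ge0$ we have
$(2S-n)_+^{1/2}=\sqrt{2S}\,(1-n/4S)+O(n^2S^{-3/2})$ and
$n1_{n>2S}\le n^3/(2S)^2$. Each fixed moment $\cf{\hat n^j}$ is $O(\ln^jS)$.
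Wick's theorem thus gives, for $i$th neighbors and up to errors
$O(S^{-1}\ln^3S)$,
\begin{equation}
\epsilon_x\epsilon_y\cf{S_x^3S_y^3}=(S-\nu)^2+\nu_i^2,\qquad
\epsilon_x\epsilon_y\cf{S_x^1S_y^1}
=\epsilon_x\epsilon_y\cf{S_x^2S_y^2}=(S-\nu)\nu_i .
\end{equation}
The three components add up to $(S-\nu+\nu_i)^2$, as in modified spin-wave
theory \cite{Takahashi}. To the same accuracy the energy per site is
$-\frac32S^2+3\alpha(S-\frac12)^2$, which corresponds to $e=\frac18-3t$.

Next we rotate the spin at position ${\bm r}$ about the 2-axis by the angle
$\vq\cdot{\bm r}$, with $q^2=O(1/S)$. The mixed correlations
$\cf{S^1_xS^3_y}$ vanish, being odd in the bosons. The energy per site
therefore changes by
\begin{equation}
\frac{D_1}2\sum_{{\bm a}}(1-\cos\vq\cdot{\bm a})
-\frac{\alpha D_2}2\sum_{{\bm a}'}(1-\cos\vq\cdot{\bm a}'), \label{twist}
\end{equation}
where ${\bm a}'$ runs over the six second-neighbor vectors and
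$D_i=\epsilon_x\epsilon_y\cf{S_x^3S_y^3+S_x^1S_y^1}$. By Eqs.~(\ref{nu}),
\begin{equation}
D_1=S^2-S\nu+O(\ln^2S),\qquad D_2=D_1-S/2+O(\ln^2S).
\end{equation}
Up to $O(q^6)$, the two sums in (\ref{twist}) are
$\frac34q^2-\frac3{64}q^4$ and $\frac92q^2-\frac{27}{32}q^4$. With
$b=\frac34Sq^2$ the change in energy is thus
\begin{equation}
\left(\tfrac14-3t\right)b+\frac{b^2}{12}+O(S^{-1}\ln^2S).
\end{equation}
The first two terms are minimized over $b\ge0$ at $b=b_*$. The allowed values
of $\vq$ have spacing $O(1/S)$, so $b$ can be chosen within $O(S^{-1/2})$ of
$b_*$. We conclude that
\begin{equation}
e\le\frac18-3t-\frac{b_*^2}{12}+CS^{-1}\ln^3S . \label{upper}
\end{equation}

\section*{The coherent-state distribution}

Now let $\rho$ be a ground state. Its Husimi function
\begin{equation}
p(\vO)=\Big(\frac{2S+1}{4\pi}\Big)^N\langle\vO|\rho|\vO\rangle
\end{equation}
is a probability density for $N$ unit vectors, and we denote its averages by
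$\E$. We use the representation \cite{Lieb}
$\vS=\frac{2S+1}{4\pi}\int d\vO\,(S+1)\vO\,|\vO\rangle\langle\vO|$. It shows
that spins at distinct sites may be replaced by $(S+1)\vO_x$ in any
correlation function. For the staggered field $\vn_x=\epsilon_x\vO_x$ this
gives
\begin{equation}
G_{xy}=\E\,\vn_x\cdot\vn_y . \label{GE}
\end{equation}

Let $P_x$ be the projector onto the plane perpendicular to $\vn_x$, and set
\begin{equation}
U_x=\frac S2\sum_{y\sim x}|\vn_y-\vn_x|^2,\qquad
\vtau_x=P_x\sum_{y\sim x}\vn_y=(\Delta\vn)_x+\frac{U_x}S\vn_x .
\end{equation}
Then $\sum_{y\sim x}\vn_y=(3-U_x/S)\vn_x+\vtau_x$. Each pair of second
neighbors has exactly one common neighbor, so the energy per site is the
average of
$\frac12(S+1)^2[-\vn_x\cdot\sum\vn_y+\alpha(|\sum\vn_y|^2-3)]$. That is,
\begin{equation}
\frac{E_0}N=(S+1)^2\left(3\alpha-\tfrac32\right)
+\frac{(S+1)^2}{S^2}\,
\E\Big[-3tU+\frac\alpha2\big(U^2+S^2|\vtau|^2\big)\Big]. \label{exact}
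\end{equation}
We omit the site index in averages that do not depend on it.

Quantum mechanics restricts how sharply $p$ can be peaked. Let $\nabla_x$ be
the gradient with respect to $\vn_x$ on the unit sphere, and let
$\vs_x=\nabla_x\ln p$. Then
\begin{equation}
\E|\vs_x|^2\le2S . \label{fisher}
\end{equation}
This is the mixed-state form of an identity due to Carlen \cite{Carlen} for
oscillators and to Bodmann \cite{Bodmann} for spins. To prove it, fix the
other sites and use a stereographic coordinate $\zeta$ at $x$. Then
$p=(1+|\zeta|^2)^{-2S}\sum_j|F_j(\zeta)|^2$ with polynomials $F_j$. Since
$\ln\sum_j|F_j|^2$ is subharmonic, $\nabla_x^2\ln p\ge-2S$ wherever $p>0$.
Equivalently, $|\nabla_xp|^2/p\le\nabla_x^2p+2Sp$ there. The right-hand side
is nonnegative also at the zeros of $p$, and integration gives
(\ref{fisher}).

We compare $p$ with the Boltzmann weight
$\exp(\beta\sum_{\langle xy\rangle}\vn_x\cdot\vn_y)$ of an {\em unfrustrated}
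classical magnet. A weight of this kind is familiar from valence-bond-solid
states \cite{AAH}. Its logarithmic gradient is $\beta\vtau_x$, and we define
\begin{equation}
\beta=S/3,\qquad \vxi_x=\vs_x-\beta\vtau_x,\qquad R=\E|\vxi_x|^2 .
\end{equation}
Integration by parts gives
$\E\,\vs_x\cdot\vtau_x=-\E\,\nabla_x\cdot\vtau_x=2(3-\E U/S)$. Expanding $R$
and using (\ref{fisher}), we find
\begin{equation}
S^2\,\E|\vtau|^2\ge18S-12\,\E U+9R .
\end{equation}
When this is inserted in (\ref{exact}), the constant terms are
\[
(S+1)^2\left(3\alpha-\tfrac32+\tfrac{9\alpha}S\right)
=\left(3\alpha-\tfrac32\right)S^2-\frac S2+2+15t+O(1/S).
\]
Hence
\begin{equation}
e\ge2+15t-(1+3t)\,\E U+\frac1{12}\E U^2+\frac34R
-\frac CS\,(1+\E U^2+R). \label{lower}
\end{equation}
As $e\le C$ by (\ref{upper}), it follows that
\begin{equation}
\E U^2+R\le C,\qquad \|\vn_x-\vn_y\|_4\le Cd_{xy}S^{-1/2}. \label{apriori}
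\end{equation}
Here $\|\cdot\|_j=(\E|\cdot|^j)^{1/j}$. The second bound follows from the
first by summing along a path.

We need one more exact relation. On the unit sphere
$\int\nabla F=2\int F\vn$. Applying this to $pF$, for any smooth function $F$
of the spins, gives
\begin{equation}
\E\big[(\beta\Delta\vn+\veta)_x\,F+\nabla_xF\big]=0,\qquad
\veta_x=\vxi_x+\tfrac13(U_x-6)\vn_x . \label{SD}
\end{equation}
By (\ref{apriori}), $\E|\veta_x|^2\le C$.

\section*{Short-wavelength fluctuations}

To make use of (\ref{lower}) we need a sharp lower bound on the variance of
$U$. Equation (\ref{SD}) is nearly the equation of a free field. We now use
it to replace the short-wavelength part of $\vn$ by a Gaussian variable, with
a controlled error. The technique is the generator form of Stein's method
\cite{Barbour}.

Fix a site $x$ with neighbors $y_1,y_2,y_3$. For
$0\le\theta\le\Theta\equiv S^{1/3}$ define the smoothed gradients
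\begin{equation}
\vw_i^\theta=\sqrt\beta\sum_zg_i^\theta(z)\,\vn_z,\qquad
g_i^\theta(z)=(e^{\theta\Delta})_{y_iz}-(e^{\theta\Delta})_{xz}.
\end{equation}
We collect them in $w^\theta\in\mathbb R^9$. Then $U_x=\frac32|w^0|^2$, and we
define its long-wavelength counterpart by
\begin{equation}
b_x=\tfrac32|w^\Theta|^2 .
\end{equation}

The matrix $e^{\theta\Delta}$ is positive definite with constant diagonal.
Its entries are therefore at most
$N^{-1}\tr e^{\theta\Delta}\le C/(1+\theta)$. It is also the transition
matrix of a random walk with mean-square displacement $O(\theta)$. Hence
\begin{equation}
|g_i^\theta(z)|\le\frac C{1+\theta},\qquad
\sum_z|g_i^\theta(z)|\,d_{xz}^{\,j}\le C(1+\theta)^{j/2}\quad(j=1,2).
\label{heat}
\end{equation}
For $\vv=\vn$ or $\vv=\veta$, lattice symmetry allows us to average over $x$,
with the result
\begin{equation}
\sum_i\E\Big|\sum_zg_i^\theta(z)\vv_z\Big|^2
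=\frac2N\sum_{z,z'}(-\Delta e^{2\theta\Delta})_{zz'}\,\E\,\vv_z\cdot\vv_{z'} .
\label{spec}
\end{equation}
For $\vv=\veta$ this is at most $C/(1+\theta)$. For $\vv=\vn$ it shows that
$\|w^\theta\|_2\le\|w^0\|_2\le C$, so that $\E b\le C$.

Let $Y^\theta=({\bf Y}_1,{\bf Y}_2,{\bf Y}_3)$ be a centered Gaussian
variable, independent of $\vn$, with covariance
\begin{equation}
\E\,Y_i^lY_j^m=K_{ij}(\theta)\,\delta_{lm},\qquad
K_{ij}(\theta)=2\int_0^\theta d\theta'\sum_zg_i^{\theta'}(z)g_j^{\theta'}(z).
\end{equation}
Averaging over $x$ again, and using
$\sum_ig_i^\theta(z)=(\Delta e^{\theta\Delta})_{xz}$, we obtain
\begin{equation}
\tr K=\frac2N\tr(1-e^{2\theta\Delta}),\qquad
\sum_{ij}K_{ij}=\frac1N\tr[-\Delta(1-e^{2\theta\Delta})].
\end{equation}
In particular $\tr K\le2$. At $\theta=\Theta$ the two quantities are
$2+O(1/\Theta)$ and $3+O(1/\Theta)$. By the threefold symmetry about $x$, the
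matrix $K$ has the eigenvector $(1,1,1)$ and a doubly degenerate eigenvalue.
The eigenvalues of $K(\Theta)$ are therefore
\begin{equation}
1,\quad\tfrac12,\quad\tfrac12,\qquad\text{up to }O(1/\Theta). \label{K}
\end{equation}

We claim the following. {\em Let $f$ be an even function on $\mathbb R^9$
whose gradient has Lipschitz constant $\Lambda$. Let $A=\vn_x\cdot\vn_y$ for
any site $y$, including $y=x$, where $A=1$. Then}
\begin{equation}
\big|\E\,Af(w^0)-\E\,Af(w^\Theta+P_xY^\Theta)\big|\le C\Lambda S^{-1/3}.
\label{compare}
\end{equation}

By mollification we may assume that $f$ is smooth. Note that
$|\partial f(w)|\le\Lambda|w|$. Put
$\Phi(\theta)=\E\,Af(w^\theta+P_xY^\theta)$, and let $\partial_i$ be the
gradient with respect to $\vw_i$. Then
\begin{equation}
\Phi'=\sqrt\beta\sum_{i,z}g_i(z)\,\E\,A\,\partial_if\cdot(\Delta\vn)_z
+\sum_{i,j,z}g_i(z)g_j(z)\,\E\,A\tr(P_x\,\partial_i\partial_jf).
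\end{equation}
In the first term we apply (\ref{SD}) at the site $z$, with $Y^\theta$ held
fixed and with the components of $A\,\partial_if$ as $F$. This gives
\begin{equation}
\Phi'=-\frac1{\sqrt\beta}\sum_i\E\,A\,\partial_if\cdot\sum_zg_i(z)\veta_z
+\sum_{i,j,z}g_i(z)g_j(z)\,\E\,A\tr[(P_x-P_z)\partial_i\partial_jf]+r .
\end{equation}
The remainder $r$ contains the terms in which $\nabla_z$ acts on $A$ or on
$P_x$. They occur only for $z=x$ and $z=y$.

Each of the three terms is at most $C\Lambda S^{-1/2}(1+\theta)^{-1/2}$ in
modulus. For the first this follows from the Cauchy-Schwarz inequality and
(\ref{spec}). For the second we use
$\E\|P_x-P_z\|\le Cd_{xz}S^{-1/2}$ and both bounds in (\ref{heat}). For the
third, $|r|\le C\Lambda\beta^{-1/2}\max_{i,z}|g_i(z)|$. Integrating over
$\theta$ gives $C\Lambda(\Theta/S)^{1/2}$, which proves (\ref{compare}).

We apply this to the first two moments of $U$. Let
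$V=\frac32|w^\Theta+P_xY^\Theta|^2$, and let $\E_Y$ be the average over
$Y^\Theta$ alone. By (\ref{K}),
\begin{subequations}\label{moments}
\begin{align}
\E_YV&=b+3\tr K=b+6+O(1/\Theta),\\
\operatorname{Var}_YV&=9\tr K^2
+9\sum_{ij}K_{ij}\,\vw_i^\Theta\cdot P_x\vw_j^\Theta
\ge\frac{27}2+3b-\frac92Z-\frac{C(1+b)}\Theta , \label{var}
\end{align}
\end{subequations}
where $Z=\sum_i(\vn_x\cdot\vw_i^\Theta)^2$. Since $\sum_zg_i(z)=0$, we can
write
$\vn_x\cdot\vw_i^\Theta
=-\frac12\sqrt\beta\sum_zg_i^\Theta(z)|\vn_z-\vn_x|^2$.
Equations (\ref{apriori}) and (\ref{heat}) then give
$\E Z\le C\Theta^2/S=CS^{-1/3}$.

The choice $f=\frac32|w|^2$ in (\ref{compare}) yields
\begin{equation}
\E\,AU_x=\E\,A(b_x+6)+O(S^{-1/3}). \label{first}
\end{equation}
For the second moment we must truncate the square. Let
\begin{equation}
\chi(u)=u^2-(u-M)_+^2,\qquad M=48\ln S .
\end{equation}
For $u\ge0$ this function is convex and increasing, and
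$u\min(u,M)\le\chi(u)\le u^2$. The function $f=\chi(\frac32|w|^2)$ has
$\Lambda\le18M$.

If $b\le M/4$, then $V\le M/2+3|Y|^2$, and so
\[
\E_Y(V-M)_+^2\le Ce^{-M/48}\,\E_Ye^{|Y|^2/8}\le C/S .
\]
In this case $\E_Y\chi(V)\ge\E_YV^2-C/S$, and we use (\ref{moments}). If
$b>M/4$, Jensen's inequality gives $\E_Y\chi(V)\ge\chi(b)\ge bM/4$. For large
$S$ this exceeds $bM/8+15b+\frac{99}2$. In both cases
\begin{equation}
\E_Y\chi(V)\ge b\min(b,M/8)+15b+\frac{99}2-\frac92Z-\frac{C(1+b)}\Theta .
\end{equation}
With (\ref{compare}) we arrive at
\begin{equation}
\E U^2\ge\E\chi(U)\ge\E[b\min(b,M/8)]+15\,\E b+\frac{99}2-C\delta .
\label{second}
\end{equation}

\section*{Stability of the \Neel\ state}

Inserting (\ref{first}) with $A=1$ and (\ref{second}) in (\ref{lower}), we get
\begin{equation}
e\ge\frac18-3t+\left(\tfrac14-3t\right)\E b
+\frac1{12}\E[b\min(b,M/8)]+\frac34R-C\delta . \label{key}
\end{equation}
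The coefficient of $\E b$ plays the role of a spin stiffness. Its classical
part is $-3t$. The quantum part $\frac14$ originates in the term $3b$ of
(\ref{var}): a slow twist increases the variance of the bond energies.

Let $\psi(u)=\min(u^2,|u|)$. Once $M/8\ge2b_*+1$, we have
\[
b\min(b,M/8)-2b_*b+b_*^2\ge\psi(b-b_*)\qquad(b\ge0).
\]
Indeed, the left-hand side is $(b-b_*)^2$ for $b\le M/8$ and is at least $b$
otherwise. Since $\frac14-3t=3(\frac1{12}-t)_+-b_*/6$, Eq.~(\ref{key})
implies
\begin{equation}
e\ge\frac18-3t-\frac{b_*^2}{12}+\frac1{12}\E\psi(b-b_*)
+3\left(\tfrac1{12}-t\right)_+\E b+\frac34R-C\delta .
\end{equation}
Together with (\ref{upper}) this proves statement (A). It also shows that
\begin{equation}
\E\psi(b-b_*)+\left(\tfrac1{12}-t\right)_+\E b+R\le C\delta . \label{rigid}
\end{equation}

Suppose now that $t\le1/12$, so that $b_*=0$. As
$\E b\le(\E\psi(b))^{1/2}+\E\psi(b)$, Eq.~(\ref{rigid}) gives
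\begin{equation}
\E b\le\frac{C\delta}{\frac1{12}-t+\delta^{1/2}} .
\end{equation}
The smoothed field $\bar\vn=e^{\Theta\Delta}\vn$ changes across a bond by at
most $2\,\E b/S$ in mean square. Moreover,
\begin{equation}
\E|\vn_x-\bar\vn_x|^2=\int(1-e^{-\Theta\lambda})^2d\mu
\le\Theta\int\lambda\,d\mu=\frac{\Theta\,\E U}S\le CS^{-2/3}.
\end{equation}
Since $1-G_{xy}=\frac12\E|\vn_x-\vn_y|^2$, the triangle inequality along a
shortest path proves statement (B).

For fixed $t<1/12$ we thus have $G_{xy}\to1$ whenever
$d_{xy}\ll S^{2/3}(\ln S)^{-1/2}$. For $0<t<1/12$ the classical spiral would
make arbitrarily many turns over such distances.

The stabilization is also seen in a bulk response. Add the term
$-h\sum_x\epsilon_xS_x^3$ with $h>0$, and let $m_h$ be the staggered
magnetization per site of a resulting ground state. Its energy per site is at
least $E_0/N-hm_h$. For $t\le1/12$ our untwisted trial state has zero-field
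energy at most $E_0/N+C\delta$ and magnetization at least $S-\nu$. Hence
\begin{equation}
m_h\ge S-C\ln S-C\delta/h .
\end{equation}
Any field $h\gg S^{-4/3}\ln S$ therefore gives $m_h/S\to1$ in the infinite
system. Classically, a field of order $t^2/S$ is needed for $t>0$.

We can now assess the mean-field boundary of Ref.~\cite{MFE}. The SBMFT
equations at zero temperature have the Bogoliubov angle of linear spin-wave
theory at the coupling $\bar\alpha=\alpha Q_2/Q_1$, where $Q_1$ and $Q_2$ are
the link fields. The spin reduction diverges logarithmically as
$\bar\alpha\to1/6$, so at large $S$ the condensate vanishes exponentially
close to that value. There Eqs.~(\ref{nu}) with $\kappa\to1$ give $Q_1=2S$
and $Q_2=2S-1$. The mean-field boundary is thus asymptotically
\begin{equation}
\alpha_c^{\rm SBMFT}\simeq\frac S{6S-3}=\frac16+\frac1{12S}+O(S^{-2}).
\end{equation}
Its initial slope in $1/S$ is the exact one.

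\section*{The static structure factor}

It remains to prove (C). We take the components of $\vn_y$ as $F$ in
(\ref{SD}), contract the indices, and use (\ref{first}). Uniformly in $x$ and
$y$, this gives
\begin{equation}
[(-S\Delta-b_*)G]_{xy}=6\delta_{xy}
+\E\big[(b_x-b_*)\vn_x+3\vxi_x\big]\cdot\vn_y+O(S^{-1/3}). \label{helm}
\end{equation}
The resolvent $\Gamma=(1-S\Delta)^{-1}$ is a stochastic matrix, and
$(\Gamma^2)_{xx}\le\Gamma_{xx}=N^{-1}\tr\Gamma\le CS^{-1}\ln S$. The matrix
\begin{equation}
W=(-S\Delta-b_*)\Gamma^2=\Gamma-(1+b_*)\Gamma^2
\end{equation}
therefore satisfies $\sum_y|W_{xy}|\le C$ and $|W_{xx}|\le CS^{-1}\ln S$. The
field $\vv=W\vn$ obeys $|\vv_x|\le C$ and $\E|\vv_x|^2\le X$.

We multiply (\ref{helm}) by $W_{xy}/N$ and sum over $x$ and $y$. The
left-hand side becomes $X$. On the right we treat the events $|b-b_*|\le1$
and $|b-b_*|>1$ separately, and find
\begin{equation}
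X\le X^{1/2}\big[(\E\psi(b-b_*))^{1/2}+3R^{1/2}\big]
+C\,\E\psi(b-b_*)+CS^{-1/3}.
\end{equation}
By (\ref{rigid}) this means $X\le C(X\delta)^{1/2}+C\delta$, and (\ref{C})
follows.

For $t>1/12$ almost all spectral weight thus lies near the ring
$S\lambda=b_*$. In particular, the \Neel\ order parameter
$m^2=N^{-2}\cf{(\sum_x\epsilon_x\vS_x)^2}$ obeys
\begin{equation}
\frac{m^2}{(S+1)^2}\le\mu(\{0\})\le\frac{C\delta}{(t-\frac1{12})^2}.
\end{equation}
This bound also applies to true long-range order, since it is uniform in $L$.

A ring in the structure factor could in principle describe a texture with
several wave vectors. To exclude this, fix $t>1/12$ and let $S\to\infty$. We
interpolate $\vn$ linearly on the triangles of one sublattice and measure
lengths in units of $S^{1/2}$. By (\ref{apriori}) the resulting random fields
have bounded mean $H^1$ norm on bounded sets. Their laws are therefore tight
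in $L^2_{\rm loc}(\mathbb R^2)$, and every limit field $\vn({\bm r})$ has
unit length.

Equation (\ref{C}) says that $\E|\vn_x-(1+b_*)(\Gamma\vn)_x|^2\to0$. By the
central limit theorem, the rescaled kernel of $\Gamma$ converges weakly to
that of $(1-\frac34\nabla^2)^{-1}$. Almost surely, the limit field then
satisfies $\vn=(1+b_*)(1-\frac34\nabla^2)^{-1}\vn$. Hence it is smooth, and
\begin{equation}
\nabla^2\vn=-k_0^2\,\vn,\qquad |\vn|=1,\qquad
k_0^2=\tfrac43b_*=24\left(t-\tfrac1{12}\right).
\end{equation}

These equations imply $|\nabla\vn|^2=k_0^2$. We finish with the standard
Hopf-differential argument for harmonic maps. With
$\partial=\partial_1-i\partial_2$, we have
$\bar\partial(\partial\vn\cdot\partial\vn)=-2k_0^2\,\vn\cdot\partial\vn=0$.
Thus $\partial\vn\cdot\partial\vn$ is a bounded entire function, and so it is
constant. The whole matrix $\partial_i\vn\cdot\partial_j\vn$ is then constant.

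If this matrix had rank two, $\vn$ would be a local isometry from a flat
plane to the sphere, contrary to Gauss's theorem. So $\vn$ depends on a
single linear coordinate, and
\begin{equation}
\vn({\bm r})={\bf e}_1\cos\vk_0\cdot{\bm r}+{\bf e}_2\sin\vk_0\cdot{\bm r},
\qquad|\vk_0|=k_0 ,
\end{equation}
with orthonormal ${\bf e}_1$ and ${\bf e}_2$. This completes the proof of (C).

\section*{Conclusions}

At large $S$, quantum fluctuations move the \Neel--spiral boundary of the
honeycomb antiferromagnet from $1/6$ to $1/6+1/(12S)+o(1/S)$. To this order
the transition is continuous. The spiral beyond it has
$q^2\simeq24(\alpha-\alpha_c)$ and gains the energy
$27S^2(\alpha-\alpha_c)^2$ per site. The enhanced stability predicted in
Ref.~\cite{MFE} is thus a property of the exact ground state, on the length
scales stated in (B).

Several questions remain. The first is \Neel\ order at infinite distance in
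zero field. Our estimates also do not resolve the direction of the spiral
wave vector \cite{Mulder}, nor a possible disordered phase in an interval of
width $o(1/S)$ around $\alpha_c$ \cite{Ioffe}. Finally, the proof is
asymptotic and says nothing about small spins. The first two terms of
(\ref{ac}) give $1/4$ for $S=1$, close to the coupled-cluster estimate
\cite{LiBishop}, but $1/3$ for $S=\frac12$, well above the numerical value.

\end{document}
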